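\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}

\title[The Mumford--Tate conjecture via a trace identity]{The Mumford--Tate conjecture for hyperk\"ahler varieties via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Floccari's theorem that the Mumford--Tate conjecture holds for hyperk\"ahler varieties of $\mathrm{K}3^{[m]}$ and $\mathrm{OG}10$-type and for their powers. We pass from Andr\'e's theorem in degree $2$ to all degrees by combining an elementary trace identity with general facts on Galois representations. The deduction uses no motives, no Looijenga--Lunts--Verbitsky algebra and no computation of cohomology. It applies unchanged to every hyperk\"ahler variety with $b_2>3$, where the result is due to Tang--Zou and Ito--Zou.
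\end{abstract}

\maketitle

\section{Introduction}
\setcounter{subsection}{-1}

\subsection{}
Two algebraic groups act on the $i$-th cohomology of a smooth projective variety $X$ over a finitely generated field $k\subset\C$. One is the Mumford--Tate group of the Hodge structure $H^i(X(\C),\Q)$. The other is the Zariski closure of the image of $\Gal(\bar k/k)$ acting on $H^i_{\text{\'et}}(X_{\bar k},\Q_\ell)=H^i(X(\C),\Q)\otimes\Q_\ell$. The Mumford--Tate conjecture in degree $i$ asserts that the first group, extended to $\Q_\ell$, is the identity component of the second. The conjecture in codimension $j$ is the case $i=2j$.

\subsection{Results}
The purpose of this note is to give a simpler proof of the main theorem of \cite{Fl}.

\begin{theo}[Floccari]\label{thm:main}
If $X$ is a hyperk\"ahler variety over $k$ of $\mathrm{K}3^{[m]}$ or $\mathrm{OG}10$-type, then $X$ and each of its powers satisfy the Mumford--Tate conjecture in every codimension.
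\end{theo}

All that we need to know about these deformation types is that $b_2>3$, see \cite{Be,OG}. Thus we prove the following more general statement, which was first obtained in \cite{TZ,IZ}.

\begin{theo}\label{thm:general}
If $X$ is a hyperk\"ahler variety over $k$ with $b_2(X)>3$, then $X$ and each of its powers satisfy the Mumford--Tate conjecture in every degree.
\end{theo}

\subsection{Overview of the contents}
Like the earlier proofs, ours starts from the following result of \cite{An}; see also \cite{Mo}. It is the only theorem on hyperk\"ahler varieties quoted in the proof of Theorem~\ref{thm:general}.

\begin{theo}[Andr\'e]\label{thm:andre}
A hyperk\"ahler variety over $k$ with $b_2>3$ satisfies the Mumford--Tate conjecture in degree $2$.
\end{theo}

The other results we quote hold for all smooth projective varieties, and are stated in \S\ref{sec:mt}. Let $W$ be the operator which acts on $H^{r,s}(X)$ by $r-s$. In \S\ref{sec:hk}, a commutator computation with the symplectic form gives a constant $c>0$ such that
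\[
\tr\bigl(DW\mid H^*(X)\bigr)=c\cdot\tr\bigl(DW\mid H^2(X)\bigr)
\]
for every degree-preserving derivation $D$ of the cohomology ring.

This identity is used twice. In \S\ref{sec:split} it shows that a Galois element is the product of an element of the Mumford--Tate group and a commuting error term, which is trivial on $H^2(X)$. In \S\ref{sec:frob} it computes, for a Frobenius element, the sum of the squares of the $p$-adic slopes of the error term. If the prime is ordinary in degree $2$, Mazur's inequality says that this sum is at most $0$. Hence the slopes vanish, and Frobenius is unipotent on Hodge tensors. The theorems follow in \S\ref{sec:proof}.

\subsection{Related works}
Floccari \cite{Fl} splits the motivic Galois group by means of the Lie algebra of Looijenga--Lunts and Verbitsky (LLV) \cite{LL,Ve}. He then bounds the complementary factor separately for the two types, using Markman's work on monodromy \cite{Ma} and the determination of the cohomology of $\mathrm{OG}10$ \cite{dCRS,GKLR}. Soldatenkov \cite{So} and Floccari--Fu--Zhang \cite{FFZ} treat the known types by deforming to explicit examples with abelian Andr\'e motive. For all hyperk\"ahler varieties, including those with $b_2=3$, Tang and Zou \cite{TZ} prove the conjecture up to semisimplification. They generate a Levi factor of the $\ell$-adic group by weak Hodge cocharacters, using a theorem of Pink \cite{Pi}, and place these in the LLV group by a trace-rigidity argument. Ito and Zou \cite{IZ} then eliminate the unipotent radical.

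Here the trace identity replaces both the motives and the LLV theory, and a single inequality replaces the study of examples, or Pink's theorem. We do use the general theorems of Deligne, Mazur, Faltings and Sen. These are not needed in Floccari's deduction, but they underlie \cite{TZ,IZ}, partly through \cite{Pi}.

Several ideas are borrowed. The group $K$ and the idea of splitting it off come from \cite{Fl}. The closest precedent for \S\ref{sec:frob} is the trace-rigidity argument of \cite{TZ}, and the use of Frobenius slopes inside the $\ell$-adic group goes back to Serre \cite{Se1} and Pink \cite{Pi}. Lemma~\ref{lem:unip} is the argument of \cite[\S2.1]{IZ}. Lemma~\ref{lem:dense} adapts an argument of Katz and Ogus \cite{Og}, which was applied to K3 surfaces in \cite{JR,BZ}. The Lefschetz theory of the symplectic form is found in \cite{Fu}. The trace identity could also be extracted from LLV theory. Our contribution is its direct proof, and the observation that, together with ordinary primes, it suffices.

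\subsection{Notation and conventions}
We fix a finitely generated field $k\subset\C$, a prime $\ell$, and algebraic closures $\bar k\subset\C$ and $\Qb\subset\Qb_\ell$. A hyperk\"ahler variety over $k$ is a smooth projective variety $X$ such that $X(\C)$ is connected and simply connected and $H^{2,0}(X)$ is spanned by an everywhere non-degenerate form $\sigma$.

We write $H=\bigoplus_iH^i$ for the graded algebra $H^*(X(\C),\Q)$, and identify $H_\ell=H\otimes\Q_\ell$ with the \'etale cohomology of $X_{\bar k}$. For an operator on $H$, we denote by $\tr$ its ordinary trace, without signs. If it preserves degrees, $\tr_2$ is its trace on $H^2$. Extensions of scalars are often left out of the notation.

\section{The Mumford--Tate conjecture}\label{sec:mt}
\setcounter{subsection}{-1}

\subsection{}
In this section $X$ is any geometrically connected smooth projective variety of positive dimension over $k$. We fix the class $h\in H^2$ of an ample line bundle on $X$.

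\subsection{Betti cohomology}\label{ss:betti}
Let $\theta$ and $W$ act on $H^{r,s}$ by $r+s$ and $r-s$ respectively. The Mumford--Tate group $M$ of $H$ is the smallest algebraic $\Q$-subgroup of $\GL(H)$ which contains, over $\C$, the torus with Lie algebra $\C\theta+\C W$. So $M_\C$ is generated by the $\mathrm{Aut}(\C)$-conjugates of this torus, and $\Lie M_\C$ is generated by $\theta$ and the conjugates of $W$. The group $M$ is connected and reductive, and acts by graded algebra automorphisms.

A \emph{tensor space} is a finite direct sum $T$ of spaces $H_\ell^{\otimes a}\otimes (H_\ell^\vee)^{\otimes b}$. Since $M$ is reductive, an element of $\GL(H_\ell)$ lies in $M$ as soon as it fixes the invariants $T^M$ pointwise for every $T$ \cite[Proposition~3.1]{De2}.

\subsection{$\ell$-adic cohomology}\label{ss:ladic}
Let $\Gamma\subset\GL(H_\ell)$ be the image of $\Gal(\bar k/k)$ and let $G$ be its Zariski closure. This group also acts by graded algebra automorphisms. A finite extension of $k$ does not affect the conjecture. We therefore assume that $G$ is connected, and that $\Gamma$ acts trivially modulo $\ell^2$ on a stable lattice. The eigenvalues of an element of $\Gamma$ on a tensor space are then congruent to $1$ modulo $\ell^2$, so the only root of unity that can occur among them is $1$.

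By the K\"unneth formula, the two groups attached to $H^i(X^j)$ are the images of $M$ and $G$ acting on the degree $i$ part of $H^{\otimes j}$. Hence the equality $G=M_{\Q_\ell}$ implies the Mumford--Tate conjecture for all powers of $X$ in all degrees.

\subsection{Frobenius elements}\label{ss:frob}
Spread out $X$ and its ample line bundle to a smooth projective family over a smooth $\Q$-variety $S$ with function field $k$. The Galois action on $H_\ell$ factors through the quotient $\pi_1(S)$. By Serre's form of Hilbert irreducibility \cite[\S10.6]{Se2}, \cite{Se1}, there is a closed point of $S$ whose Galois group has the same image in $\GL(H_\ell)$ as $\pi_1(S)$. The fibre at this point is a smooth projective variety $X_0$ over a number field $k_0$, with the same Hodge numbers as $X$. Its $\ell$-adic cohomology is identified with $H_\ell$, compatibly with the grading and with $h$, and $\Gal(\bar k_0/k_0)$ has image $\Gamma$.

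By a \emph{Frobenius element} we mean the image $F\in\Gamma$ of a geometric Frobenius above a prime of $k_0$ whose residue field is a prime field $\mathbb{F}_p$. We have $Fh=ph$. We exclude finitely many $p$, so that $p\ne\ell$ and $X_0$ has good reduction with torsion-free Hodge cohomology. The remaining primes have density one, so Frobenius elements are dense in $\Gamma$ by Chebotarev's theorem.

\begin{theo}\label{thm:standard}
Let $F$ be a Frobenius element and let $i\geq0$.
\begin{enumerate}
\item[(a)] The characteristic polynomial of $F$ on $H^i_\ell$ has integer coefficients, and its complex roots have absolute value $p^{i/2}$.
\item[(b)] Let $v$ be a valuation of $\Qb$ with $v(p)=1$. The Newton polygon, whose slopes are the valuations of the eigenvalues of $F$ on $H^i_\ell$, lies on or above the Hodge polygon, which has slope $r$ with multiplicity $h^{r,i-r}$. The two have the same endpoints.
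\item[(c)] The representation $H^i_\ell$ of $\Gal(\bar k_0/k_0)$ is Hodge--Tate at all places above~$\ell$.
\end{enumerate}
\end{theo}

Part (a) is Deligne's theorem \cite{De1}. Part (b) is Mazur's theorem \cite{Mz}, carried over to $\ell$-adic cohomology by \cite{KM}. Part (c) is due to Faltings \cite{Fa}. By (a), if $\lambda$ is an eigenvalue on $H^i_\ell$, then so is its complex conjugate $p^i/\lambda$. In particular, $\lambda$ is a unit at all finite places not above $p$.

\begin{lemm}\label{lem:unip}
Let $V$ be a $\Gamma$-stable subspace of a tensor space. If every element of $\Gamma$ is unipotent on $V$, then $\Gamma$ acts trivially on $V$.
\end{lemm}

\begin{proof}
By Kolchin's theorem, $\Gamma$ acts on $V$ by unitriangular matrices in some basis. The Hodge--Tate property passes to sums, tensor products, duals and subquotients, so $V$ is Hodge--Tate above $\ell$, with all weights $0$. Sen's theorem \cite[Corollary~1]{Sen} says that inertia has finite image in such a representation. As unipotent groups are torsion-free, $V$ is unramified above $\ell$.

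If the action is not trivial, a non-zero entry on the first non-zero superdiagonal is a homomorphism $\Gamma\to\Q_\ell$ with image isomorphic to $\Z_\ell$. It defines a $\Z_\ell$-extension of $k_0$ unramified above $\ell$. But a $\Z_\ell$-extension is always unramified at the other places, so this contradicts the finiteness of the class group of $k_0$.
\end{proof}

\section{Hyperk\"ahler varieties}\label{sec:hk}
\setcounter{subsection}{-1}

\subsection{}
From now on $X$ is hyperk\"ahler of dimension $2n$. For $x\in H^2_\C$, let $L_x$ be the cup product with $x$. Let $P$ act on $H^{r,s}$ by $r$. It is a derivation, and $W=P-\overline P$.

By symplectic linear algebra, the commutator of the wedge product with $\sigma$ and the contraction with the suitably normalized dual bivector acts on $\Omega^r$ by $r-n$. Both operations are maps of sheaves. Passing to $H^{r,s}=H^s(X_\C,\Omega^r)$, we get an operator $\Lambda$ on $H_\C$, of bidegree $(-2,0)$, such that
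\[
[L_\sigma,\Lambda]=P-n .
\]

\begin{prop}\label{prop:trace}
Put $c=\tr(W^2)/8$, a positive rational number. For every degree-preserving derivation $D$ of $H_\C$, we have
\[
\tr(DW)=c\,\tr_2(DW).
\]
\end{prop}

\begin{proof}
Let $a\sigma$ be the $(2,0)$-component of $D\sigma$, and let $a'\bar\sigma$ be the $(0,2)$-component of $D\bar\sigma$. Then $\tr_2(DW)=2(a-a')$. Put $t=\tr(L_\sigma\Lambda)$. The Leibniz rule reads $[D,L_\sigma]=L_{D\sigma}$, so
\[
\tr\bigl(D(P-n)\bigr)=\tr\bigl(D[L_\sigma,\Lambda]\bigr)=\tr\bigl([D,L_\sigma]\Lambda\bigr)=\tr(L_{D\sigma}\Lambda)=at .
\]
The last equality holds because the other two components of $D\sigma$ contribute operators of bidegrees $(-1,1)$ and $(-2,2)$, which have trace zero. The case $D=P$, where $a=2$, shows that $t$ is real. Applying the formula to $\overline D$ and conjugating, we thus get $\tr\bigl(D(\overline P-n)\bigr)=a't$. Subtracting,
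\[
\tr(DW)=(a-a')\,t=\tfrac t2\,\tr_2(DW).
\]
Since $\tr_2(W^2)=8$, the case $D=W$ gives $t/2=c$.
\end{proof}

\section{A splitting of the Galois action}\label{sec:split}
\setcounter{subsection}{-1}

\subsection{}
We assume henceforth that $b_2(X)>3$. Let $K$ be the algebraic group of graded algebra automorphisms of $H$ which are the identity on $H^2$. Let $K^0$ be its identity component and $\fk$ its Lie algebra.

\begin{prop}\label{prop:split}
The groups $M$ and $K^0$ commute, $M\cap K$ is finite, and $G\subset M\cdot K^0$.
\end{prop}

Let $\fd$ be the $\Q$-Lie algebra of degree-preserving derivations of $H$ which kill $h$. It contains $\fk$ as an ideal, and it carries the invariant symmetric form
\[
\beta(D,D')=\tr(DD')-c\,\tr_2(DD').
\]
The kernel $\fr=\{D\in\fd:\beta(D,\fd)=0\}$ of this form is also an ideal.

\begin{lemm}\label{lem:radical}
We have $\Lie M\subset\Q\theta\oplus\fr$ and $\fr\cap\fk=0$.
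\end{lemm}

\begin{proof}
By Proposition~\ref{prop:trace}, $W$ lies in $\fr_\C$. So do its conjugates, because $\fr$ is defined over $\Q$. As $\theta$ commutes with $\fd$, the inclusion follows from \S\ref{ss:betti}. The sum is direct since $\theta h=2h$.

Let $D\in\fr\cap\fk$. This derivation commutes with $L_h$ and kills $H^{4n}=\Q h^{2n}$. It therefore preserves the Lefschetz decomposition and is skew for the polarization $\psi$ of $H$ defined by $h$. The Weil operator $C$, which acts on $H^{r,s}$ by $(\sqrt{-1})^{r-s}$, is an automorphism of the graded algebra $H_\R$ fixing $h$. By the Hodge--Riemann relations, $\psi(x,Cy)$ is a scalar product on $H_\R$. The adjoint of $D$ for this product is $D^*=-C^{-1}DC$, which lies in $\fd_\R$. Since $D$ lies in $\fr$ and vanishes on $H^2$, we get $0=\beta(D,D^*)=\tr(DD^*)$. Hence $D=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
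We have $[\fr,\fk]\subset\fr\cap\fk=0$. So $\Lie M$ commutes with $\fk$, and the connected groups $M$ and $K^0$ commute. An element of $\Lie M\cap\fk$ kills $h$, so it lies in $\fr\cap\fk=0$; thus $M\cap K$ is finite. Finally, $G$ and $M$ consist of graded algebra automorphisms, and they have the same image in $\GL(H^2_\ell)$ by Theorem~\ref{thm:andre}. So $G\subset M\cdot K$, and $G\subset M\cdot K^0$ because $G$ is connected.
\end{proof}

In particular, $T^M$ is stable under $K^0$ and under $G$, for every tensor space $T$.

\section{Ordinary Frobenius elements}\label{sec:frob}
\setcounter{subsection}{-1}

\subsection{}
We call a Frobenius element $F$ \emph{ordinary} if $p$ does not divide the integer $\tr_2(F)$. This is a condition on $H^2_\ell$ alone.

\begin{prop}\label{prop:ordinary}
An ordinary Frobenius element is unipotent on $T^M$, for every tensor space $T$.
\end{prop}

We first introduce slope operators. Let $v\colon\Qb_\ell^\times\to\Q$ be a homomorphism. For $g\in\GL(H\otimes\Qb_\ell)$, let $v(g)$ be the operator which acts by $v(\lambda)$ on the generalized $\lambda$-eigenspace of $g$. Clearly $v(gg')=v(g)+v(g')$ when $g$ and $g'$ commute.

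Moreover, $v(g)$ lies in the Lie algebra of any algebraic subgroup containing $g$. Indeed, such a subgroup contains the semisimple part $\mathrm{diag}(\lambda_j)$ of $g$, and the Zariski closure of the group it generates. This closure is cut out in the diagonal torus by the equations $\prod x_j^{e_j}=1$ which the $\lambda_j$ satisfy. Its Lie algebra is cut out by the corresponding equations $\sum e_jx_j=0$, and the $v(\lambda_j)$ satisfy these.

\begin{proof}[Proof of Proposition~\ref{prop:ordinary}]
Let $F$ be ordinary. By Proposition~\ref{prop:split}, $F=gz$ with commuting elements $g\in M(\Qb_\ell)$ and $z\in K^0(\Qb_\ell)$. Let $v$ be any valuation of $\Qb$ with $v(p)=1$. Since $\Q$ is divisible, we may extend it to a homomorphism $\Qb_\ell^\times\to\Q$. Put
\[
N=2v(F)-\theta,\qquad Y=2v(g)-\theta,\qquad D=2v(z),
\]
so that $N=Y+D$, with $Y\in\Lie M$ and $D\in\fk$. As $gh=Fh=ph$, the operator $Y$ kills $h$, so $Y\in\fr$ by Lemma~\ref{lem:radical}. Hence $\beta(D,D)=\beta(N,N)$, that is,
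\begin{equation}\label{eq:key}
\tr(D^2)=\tr(N^2)-c\,\tr_2(N^2).
\end{equation}

We bound the two terms on the right. Theorem~\ref{thm:standard}(b) says that, in each degree $i$, the Hodge slopes majorize the Newton slopes. Summing the convex function $x\mapsto(2x-i)^2$ over the slopes, and then summing over $i$, we obtain
\[
\tr(N^2)\leq\tr(W^2)=8c .
\]
Next, the eigenvalues of $F$ on $H^2_\ell$ are algebraic integers whose sum is prime to $p$. So one of them, say $\lambda$, has valuation $0$, and the eigenvalue $p^2/\lambda$ has valuation $2$. Thus $-2$ and $2$ occur among the eigenvalues of $N$ in degree $2$, all of which are rational, and
\[
\tr_2(N^2)\geq 8 .
\]
Now \eqref{eq:key} gives $\tr(D^2)\leq0$. But $D$ is diagonalizable with rational eigenvalues, so $D=0$. In other words, $v$ vanishes on every eigenvalue of $z$.

Let $\alpha$ be an eigenvalue of $F$ on $T^M$. Since $\theta\in\Lie M$, the space $T^M$ lies in the weight $0$ part of $T$. By Theorem~\ref{thm:standard}(a), $\alpha$ is therefore an algebraic number of absolute value $1$ at all archimedean places and at all finite places not above $p$. On the other hand, $F$ acts on $T^M$ as $z$ does, so $\alpha$ is a product of eigenvalues of $z$ and of their inverses. Hence $v(\alpha)=0$ for every $v$ above $p$. By Kronecker's theorem $\alpha$ is a root of unity, and so $\alpha=1$ by \S\ref{ss:ladic}.
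\end{proof}

\subsection{}
It remains to see that there are enough ordinary elements.

\begin{lemm}\label{lem:dense}
The ordinary Frobenius elements are Zariski dense in $G$.
\end{lemm}

\begin{proof}
On the stabilizer in $\GL(H^2)$ of the line spanned by $h$, define $\chi$ by $gh=\chi(g)h$, and put $f=\tr_2/\chi$. For $x\in\C^\times$, the element of $M(\C)$ acting on $H^{r,s}$ by $x^{r-s}$ has $f=x^2+x^{-2}+b_2-2$. So $f$ is not constant on $M$, and by Theorem~\ref{thm:andre} it is not constant on $G$.

If $F$ is not ordinary, then $f(F)=\tr_2(F)/p$ is an integer, of absolute value at most $b_2$ by Theorem~\ref{thm:standard}(a). The non-ordinary Frobenius elements thus lie in finitely many fibres of $f$, which form a proper closed subset of the irreducible variety $G$. Since the set of all Frobenius elements is Zariski dense, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}
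\setcounter{subsection}{-1}

\subsection{}
Let $T$ be a tensor space. The elements of $G$ which are unipotent on $T^M$ form a Zariski closed subset. By Proposition~\ref{prop:ordinary} and Lemma~\ref{lem:dense}, this subset is all of $G$. By Lemma~\ref{lem:unip}, $\Gamma$ then acts trivially on $T^M$. As $T$ is arbitrary, \S\ref{ss:betti} gives
\[
G\subset M_{\Q_\ell}.
\]
The two groups have the same image in $\GL(H^2_\ell)$ by Theorem~\ref{thm:andre}, and the kernel $M\cap K$ of $M\to\GL(H^2)$ is finite by Proposition~\ref{prop:split}. So they have the same dimension, and $G=M_{\Q_\ell}$ because $M$ is connected. By \S\ref{ss:ladic}, this proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}. \qed

\begin{rema}
For the $\mathrm{K}3^{[m]}$ and $\mathrm{OG}10$-types, Floccari deduces from \cite{Ma,GKLR} that $K$ is finite. If one grants this, Proposition~\ref{prop:split} already gives $G\subset M_{\Q_\ell}$. The argument above never needs to know the size of $K$, which is why it does not depend on the deformation type.
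\end{rema}

\end{document}
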